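\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\mW}{\mathbf W}
\newcommand{\mX}{\mathbf X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathsf T}
\newcommand{\sE}{\mathsf E}

\begin{document}

\title[Fluctuations of $q$-Wishart matrices]{Fluctuations of $q$-Wishart matrices: the limit law and square-integrable test functions}
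\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $-1\le q\le 1$ we identify the joint limit law of centered traces of polynomials in $q$-Wishart matrices. It is a mixed $q$-Gaussian family with an explicit covariance. This answers a question of Bryc, who found the limit for $q=0$ and $q=1$.

For $|q|<1$ and a self-adjoint polynomial $Q$ in these matrices, we then show that the variance of $\tr f(Q)$ is comparable to the variance of $f$ under the spectral law of $Q$, uniformly in $f$ and in large dimensions. As a result the limit theorem needs no smoothness of $f$. It holds for all continuous functions and, for one matrix, for square-integrable functions.
\end{abstract}
\maketitle

\section{Introduction}

Centered traces of polynomials in Wishart matrices are asymptotically normal \cite{Jonsson,MN}. Bryc \cite{Bryc} studied the same traces when the Gaussian entries are replaced by the $q$-Gaussian variables of \cite{BS91,BKS}.

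\begin{definition}
Fix $-1\le q\le1$ and $s\ge1$. Let $\mX_1,\dots,\mX_s$ be $M\times N$ matrices whose $sMN$ entries are self-adjoint elements of a tracial $*$-probability space $(\cA,\tau)$. Suppose that for every list $X_1,\dots,X_n$ of entries
\begin{equation}\label{wick}
\tau(X_1\cdots X_n)=\sum_\pi q^{\operatorname{cr}(\pi)},
\end{equation}
where $\pi$ runs over the pair partitions that pair only identical entries, and $\operatorname{cr}(\pi)$ is the number of crossings. The matrices $\mW_j=\frac1N\mX_j^*\mX_j$ are called $q$-orthogonal $q$-Wishart matrices. We write $\mW=(\mW_1,\dots,\mW_s)$.
\end{definition}

For $\zeta\in\cA$ put $\|\zeta\|_2^2=\tau(\zeta^*\zeta)$. For an $N\times N$ matrix $F$ over $\cA$, with unnormalized trace $\tr F\in\cA$, put
\[
\varphi(F)=\tfrac1N\tau(\tr F),\qquad \|F\|_2^2=\varphi(F^*F),\qquad S(F)=\tr F-\tau(\tr F).
\]
All limits are taken as $N\to\infty$ and $M/N\to\la\in(0,\infty)$.

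The main limit theorem of \cite{Bryc} says that $S(Q(\mW))$ converges in moments for each polynomial $Q$. For real symmetric $Q$ it identifies the limit as normal if $q=1$ and as semicircular if $q=0$. (For $\la=0$ the limit is zero.) The limit for other $q$ is left there as an open question, with computed moments which show that it depends on $Q$. The answer involves the following mixed $q$-Gaussian families.

\begin{definition}
Let $\cH=\cH_2\oplus\cH_4\oplus\cdots$ be a Hilbert space with a conjugation $\eta\mapsto\bar\eta$ that preserves each summand. A linear family $\GG(\eta)$ with $\GG(\eta)^*=\GG(\bar\eta)$ is \emph{graded $q$-Gaussian} if for $\eta_i\in\cH_{k_i}$
\begin{equation}\label{graded}
\tau(\GG(\eta_1)\cdots\GG(\eta_n))=\sum_\pi\ \prod_{\{i<j\}\in\pi}\langle\bar\eta_i,\eta_j\rangle\prod_{\substack{\{i,j\},\{i',j'\}\in\pi\\ i<i'<j<j'}}q^{k_ik_{i'}},
\end{equation}
where $\pi$ runs over all pair partitions of $\{1,\dots,n\}$.
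\end{definition}

For $q=\pm1$ this is a classical Gaussian family. For $|q|<1$ it is realized in \cite{BS94} in a von Neumann algebra with a faithful trace, and $\|\GG(\eta)\|\le C_q\|\eta\|$.

In Section \ref{S2} we construct a space $\cH$ and, for each polynomial $Q$, a vector $T\widehat Q\in\cH$. Both are given by finite formulas.

\begin{theorem}\label{T1}
Let $-1\le q\le1$. For any noncommutative polynomials $Q_1,\dots,Q_n$, the variables $S(Q_i(\mW))$ converge in joint moments to the graded $q$-Gaussian variables $\GG(T\widehat Q_i)$. If $|q|<1$, the convergence is strong: the operator norm of every polynomial in these variables converges to that of its limit.
\end{theorem}

In particular, the limit for self-adjoint $Q$ is normal also when $q=-1$.

The next question is which functions can replace polynomials. For classical random matrices the limiting variance of $\tr f$ is an $H^{1/2}$ seminorm, so half a derivative is needed; see \cite{Kopel,LS}. For every $|q|<1$ the right norm turns out to be the $L^2$ norm, already at finite $N$.

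\begin{theorem}\label{T2}
Let $|q|<1$ and $m,\Lambda\ge1$. There are $C$ and $N_*$, depending only on $q,s,m,\Lambda$, with the following property. Suppose $N\ge N_*$ and $\Lambda^{-1}\le M/N\le\Lambda$. Let $F$ be any linear combination of products
$f_1(Q_1(\mW))\cdots f_m(Q_m(\mW))$,
where the $Q_i$ are self-adjoint polynomials of degree at most $m$ and the $f_i$ are bounded Borel functions. Then
\begin{equation}\label{main}
C^{-1}\|F-\varphi(F)\|_2\le\|S(F)\|_2\le C\|F-\varphi(F)\|_2 .
\end{equation}
\end{theorem}

The trivial upper bound has $N$ in place of $C$. Example \ref{Esharp} shows that \eqref{main} fails for $q=\pm1$, and that in general $C$ must depend on $m$. By continuity, \eqref{main} holds for $F=f(Q(\mW))$ whenever $f$ is square-integrable for the spectral law of $Q(\mW)$. For real $f$, the variable $S(F)$ is then a self-adjoint element of $L^2(\cA,\tau)$, so it has a distribution.

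\begin{theorem}\label{T3}
Let $|q|<1$, let $Q$ be a self-adjoint polynomial, and let $\mu$ be the limiting spectral law of $Q(\mW)$ under $\varphi$. Suppose that the real Borel function $f$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] $f$ is locally bounded and continuous $\mu$-almost everywhere.
\item[(b)] $Q(\mW)=\mW_1$ and $\int_I f(x)^2x^{-1/2}dx<\infty$ for some neighborhood $I$ of $[(1-\sqrt\la)^2,(1+\sqrt\la)^2]$ in $[0,\infty)$.
\end{enumerate}
Then $S(f(Q(\mW)))$ converges in distribution to the bounded variable $\GG(T\widehat{f(Q)})$, and the variances converge. If $f\in C^2(\mathbb R)$, the convergence also holds in all moments and is strong.
\end{theorem}

For one matrix the limit can be written out as follows.

\begin{corollary}\label{C1}
Let $f$ be a real polynomial, or let $|q|<1$ and let $f$ satisfy {\rm(b)}. Let $f_n$ be the coefficients of $f$ in the orthonormal polynomials of the Marchenko--Pastur law with parameter $\la$, taken with positive leading coefficients. Put
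\[
f_k^+=\sum_{j=0,2,4,\dots}q^{2jk}f_{k+j},\qquad f_k^-=\la^{-1/2}\sum_{j=1,3,5,\dots}q^{2jk}f_{k+j},
\]
\[
A_k^\pm=\sum_{0\le i<2k,\ (-1)^i=\pm1}\Big(q^{i(2k-i)}+q^{\binom i2+\binom{2k-i}2}\Big).
\]
Then $S(f(\mW_1))$ converges in distribution to $\sum_{k\ge1}\sigma_kG_k$. Here the $G_k$ are orthonormal mixed $q$-Gaussian variables, a crossing of $G_k$ with $G_l$ has weight $q^{4kl}$, and
\[
\sigma_k^2=A_k^+\big((f_k^+)^2+(f_k^-)^2\big)+2A_k^-f_k^+f_k^- .
\]
\end{corollary}

Taking $f$ to be an indicator gives a statement about counting eigenvalues.

\begin{corollary}
Let $|q|<1$ and let $\mu_N$ be the spectral law of $\mW_1$. For large $N$, the variance of $\tr 1_B(\mW_1)$ is comparable to $\mu_N(B)(1-\mu_N(B))$, uniformly over Borel sets $B$. For each fixed $B$, the centered count $S(1_B(\mW_1))$ converges in distribution without rescaling.
\end{corollary}

\begin{remark}
At $q=1$ our space $\cH$ is a real version of the cyclic Fock space of Mingo and Speicher \cite{MS}, and Corollary \ref{C1} reduces to the Chebyshev diagonalization; compare \cite{KMS}. Matrices with free or Boolean entries are treated in \cite{PJ}. Ref.~\cite{Bryc} also mentions unpublished work of Speicher on the Wigner case, which we have not seen.

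The weights $q^{kl}$ appear in the fourth moment theorems for symmetric kernels of Deya, Noreddine and Nourdin \cite{DNN} and of Kemp and Miyagawa \cite{KM}. The kernels of our traces are not symmetric. Shlyakhtenko \cite{Shl} proved strong convergence of matrices with $q$-Gaussian entries for $|q|<1$. That result concerns the matrices themselves rather than the fluctuations of their traces, and we use a version of his main estimate. We know of no earlier form of Theorem \ref{T2} for $0<|q|<1$.
\end{remark}

Section \ref{S2} fixes notation and defines $\cH$ and $T$. Theorem \ref{T1} is proved in Section \ref{S3} by counting. Section \ref{S4}, the main part of the paper, contains auxiliary results and the proof of Theorem \ref{T2}. Section \ref{S5} deduces Theorem \ref{T3} and ends with examples.

\section{Paths, Fock space, and the limit covariance}\label{S2}

\subsection{Paths}
Consider two vertices $0,1$ and $2s$ arrows $a=(j,\eps)$, with color $j\in\{1,\dots,s\}$ and $\eps\in\{0,1\}$. The arrow $a$ goes from $o(a)=\eps$ to $1-\eps$, and its reverse is $\bar a=(j,1-\eps)$. A path $\alpha=a_1\cdots a_n$ is a sequence of composable arrows. It has length $|\alpha|=n$, origin $o(\alpha)=o(a_1)$ and reverse $\bar\alpha=\bar a_n\cdots\bar a_1$. It is closed exactly when $n$ is even. The two paths of length zero are $1_0$ and $1_1$.

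Let $\cK$ be the Hilbert space with the paths as an orthonormal basis. For $\xi\in\cK$, write $\xi_\alpha$ for its coefficients and $\xi_n$ for its component of length $n$. Let $\ell_a\alpha=a\alpha$ if this is a path, and $\ell_a\alpha=0$ otherwise. Put $\theta_a=\la^{1/2}$ if $o(a)=0$ and $\theta_a=\la^{-1/2}$ if $o(a)=1$, and define
\[
\mathsf y_a=\ell_a+\theta_a\ell_{\bar a}^*,\qquad w_j=\sqrt\la\,\mathsf y_{(j,0)}\mathsf y_{(j,1)}=\mathsf y_{(j,0)}\mathsf y_{(j,0)}^* .
\]
With $w=(w_1,\dots,w_s)$, set $\widehat Q=Q(w)1_0$ and $\widehat{f(Q)}=f(Q(w))1_0$.

\subsection{The covariance}
For a closed path $\alpha=a_1\cdots a_k$ with $k\ge2$, let $\alpha^{(i)}=a_{i+1}\cdots a_ka_1\cdots a_i$. With $0^0=1$, define for $|\beta|=k$
\begin{equation}\label{form}
\langle\alpha,\beta\rangle_q=\sum_{i=0}^{k-1}\Big(q^{i(k-i)}\,1_{\beta=\alpha^{(i)}}+q^{\binom i2+\binom{k-i}2}\,1_{\bar\beta=\alpha^{(i)}}\Big).
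\end{equation}
The terms correspond to the $2k$ symmetries of a $k$-gon. Each exponent is the number of inversions of the induced permutation of the sides. Lemma \ref{Lmom} exhibits this form as a limit of Gram matrices, so it is positive semidefinite. Let $\cH_k$ be the span of the paths of length $k$ with this inner product, modulo null vectors. The conjugation is $\alpha\mapsto\bar\alpha$, and the norm of $\cH$ is denoted by $\|\cdot\|_q$.

For a linear combination $\xi$ of closed paths, define $T\xi\in\cH$ by
\begin{equation}\label{defT}
(T\xi)_k=\sum_{j\ge0}q^{jk}J^j\xi_{k+2j}\quad(k=2,4,\dots),\qquad
J(a_1\cdots a_n)=1_{a_n=\bar a_1}\,\theta_{a_n}\,a_2\cdots a_{n-1}.
\end{equation}

\begin{remark}\label{Rdef}
Let $|q|<1$. The element $\sum_\sigma q^{\operatorname{inv}(\sigma)}\sigma$ is strictly positive in the group algebra of the symmetric group \cite{BS91}. By compressing the regular representation, so is its restriction to any subgroup. For $k\ge4$ the symmetries of a $k$-gon act faithfully on the sides, so \eqref{form} is positive definite. For $k=2$ it is definite on the paths with origin $0$, where it equals $1_{\beta=\alpha}+q1_{\bar\beta=\alpha}$. The sum of the absolute weights in \eqref{form} is bounded in $k$, so $\|\eta\|_q\le C_q\|\eta\|$.
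\end{remark}

\subsection{Fock space}
Let $V=V_0\sqcup V_1$, where $V_0$ has $N_0=N$ elements and $V_1$ has $N_1=M$ elements. Let $H$ have the orthonormal basis $e^j_{xy}=e^j_{yx}$, for $1\le j\le s$, $x\in V_0$, $y\in V_1$. The $q$-Fock space is $\cF=\bigoplus_k\cF_k$, where $\cF_k$ is $H^{\otimes k}$ with the inner product $\sum_\sigma q^{\operatorname{inv}(\sigma)}\langle\zeta,\sigma\zeta'\rangle_0$. The subscript $0$ refers to the Euclidean inner product. Let $P_k$ be the projection onto $\cF_k$, and let $\Gamma=\sum_kq^kP_k$.

Write $c(e)$ for the left creation operator and $c^*(e)$ for its adjoint. We may take the entries of $\mX_j$ to be $X(e^j_{xy})$, where $X(e)=c(e)+c^*(e)$, and $\cA$ to be the algebra they generate. We identify an element of $\cA$ with its value at the vacuum $\Omega$.

We use two Wick formulas \cite{EP}. The first is
\begin{equation}\label{wick1}
X(e_1)\cdots X(e_n)\Omega=\sum_\pi q^{\iota(\pi)}\prod_{\{i,j\}\in\pi}\langle e_i,e_j\rangle\bigotimes_{i\text{ unpaired}}e_i .
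\end{equation}
Here $\pi$ runs over partial pairings, and $\iota(\pi)$ is the number of crossings plus the number of times an unpaired point lies between the ends of a pair. The second says that for tensors $\zeta_i$ of basis vectors, $\tau(\zeta_1\cdots\zeta_n)$ is the sum \eqref{wick} restricted to pairings with no pair inside a single $\zeta_i$. By the Cauchy--Schwarz inequality, it follows that for tensors of bounded degree
\begin{equation}\label{euclid}
|\tau(\zeta_1\cdots\zeta_n)|\le C\|\zeta_1\|_0\cdots\|\zeta_n\|_0,
\end{equation}
with $C$ independent of $H$.

For $|q|<1$ we also use the following facts, with constants that depend only on $q$.
\begin{enumerate}
\item[(F1)] $c^*(e)c(e')-qc(e')c^*(e)=\langle e,e'\rangle$. As an operator, each $\zeta\in\cF_k$ is a combination of products of $k$ creation and annihilation operators, with the creation operators on the left \cite{BKS}.
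\item[(F2)] Concatenation $\mathsf m_i:\cF_i\otimes\cF\to\cF$ has norm at most $C$. Also $\|\zeta\|\le C(k+1)\|\zeta\|_2$ for $\zeta\in\cF_k$ \cite{Boz}. Hence $\|\zeta\|\le C(n+1)^{3/2}\|\zeta\|_2$ when $\zeta$ has degree at most $n$.
\item[(F3)] There is $\omega>0$ such that $\omega(1-P_0)\le\sum_ec(e)c^*(e)\le(1-|q|)^{-1}$, where $e$ runs over the basis \cite[Section 4]{DN}.
\end{enumerate}

\subsection{Matrices}
For $a=(j,\eps)$, let $Y_a$ be the $V\times V$ matrix with entries $N_\eps^{-1/2}X(e^j_{xy})$ for $x\in V_\eps$, $y\in V_{1-\eps}$, and zero elsewhere. Then $\mW_j=\sqrt{M/N}\,Y_{(j,0)}Y_{(j,1)}$. Put $Y_\alpha=Y_{a_1}\cdots Y_{a_n}$, and let $Y_{1_\eps}=1_\eps$ be the projection onto $\CC^{V_\eps}$.

Let $\cP$ be the algebra of formal linear combinations of the $Y_\alpha$. We use the same letter for an element of $\cP$ and for the matrix it defines. Finally, put $\widehat Y_\alpha=\mathsf y_{a_1}\cdots\mathsf y_{a_n}1_{o(\bar\alpha)}$ and extend linearly.

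\section{Proof of Theorem \ref{T1}}\label{S3}

For a closed path $\alpha=a_1\cdots a_n$ with colors $j_1,\dots,j_n$, define
\[
Z(\alpha)=(MN)^{-n/4}\sum_{x_i\in V_{o(a_i)}}e^{j_1}_{x_1x_2}\otimes\cdots\otimes e^{j_n}_{x_nx_1},
\]
and extend linearly. Then $\|Z(\alpha)\|_0=1$ and $Z(\alpha)^*=Z(\bar\alpha)$.

We picture $\alpha$ as a polygon with sides $a_i$ and corners $x_i$. Every side has one corner of type $0$ and one of type $1$. Pairing two sides therefore glues them in a unique way. A corner of type $\eps$ carries the factor $N_\eps^{-1/2}$, and a class of glued corners of type $\eps$ can be labeled in $N_\eps$ ways.

\begin{lemma}\label{Lchaos}
For each closed path $\alpha$, we have $\|S(Y_\alpha)-Z(T\widehat Y_\alpha)\|_0\to0$.
\end{lemma}

\begin{proof}
Expand $\tr Y_\alpha$ by \eqref{wick1}. Centering removes the complete pairings. Fix a color-preserving $\pi$ with $l$ pairs and $k=n-2l\ge2$ unpaired sides.

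Each class of glued corners is a cycle or a chain. The chains end at the $2k$ ends of the unpaired sides, so there are $k$ chains. Let $v$ be the number of cycles. Distinct labelings of the chains give distinct basis tensors. Hence the term of $\pi$ has Euclidean norm $O(N^{-n/2+v+k/2})=O(N^{v-l})$.

Deleting a pair of cyclically adjacent sides lowers both $v$ and $l$ by one. Suppose that $l\ge1$ and there is no such pair. Then every cycle has at least two corners, while at least $k+1$ corners touch unpaired sides. Thus $2v\le n-k-1$, and $v<l$. So the term tends to zero unless $\pi$ can be emptied by successive deletions.

The remaining $\pi$ are the non-crossing ones in which each pair encloses either none or all of the unpaired sides. Call such pairs inner and outer, respectively. If there are $j$ outer pairs, they are nested and $\iota(\pi)=jk$. Deleting cyclically consecutive sides $a,\bar a$ gives the factor $N_{o(\bar a)}/\sqrt{MN}$, which tends to $\theta_a$. The sum over the choices of inner pairs is therefore the expansion of $\prod_i(\ell_{a_i}+\theta_{a_i}\ell^*_{\bar a_i})1_{o(\alpha)}=\widehat Y_\alpha$. The outer pairs then act as $q^{jk}J^j$, which gives \eqref{defT}.
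\end{proof}

\begin{lemma}\label{Lmom}
For closed paths of equal length, $\tau(Z(\alpha)^*Z(\beta))\to\langle\alpha,\beta\rangle_q$. The family $Z(\alpha)$ converges in joint moments to the family $\GG(\alpha)$.
\end{lemma}

\begin{proof}
By the second Wick formula, $\tau(Z(\alpha_1)\cdots Z(\alpha_n))$ is a sum over gluings of $n$ polygons in which no polygon is glued to itself. Each class of corners has size at least two. A class of size two contributes exactly $1$, and a larger class contributes $O(N^{-1/2})$.

Suppose all classes have size two. If a side of one polygon is glued to a side of another, then the neighboring sides must be glued to each other as well. Going around, we see that the polygons are matched in pairs, each pair by a rotation or reflection that preserves colors and types. For $\bar\alpha$ and $\beta$, the number of crossings of such a gluing is the number of inversions of the permutation of the sides. This gives \eqref{form}.

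Now take two matched pairs of polygons, with $k$ and $k'$ sides. Each polygon occupies an interval of positions. So the two pairs create $kk'$ crossings if they interlace, and none otherwise. This gives \eqref{graded}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The two lemmas and \eqref{euclid} give the convergence of moments.

Strong convergence follows by the argument that Miyagawa \cite{Miy} adapted from Brannan. Let $\zeta_N$ be a fixed polynomial in the $S(Q_i(\mW))$ and their adjoints, and let $\zeta$ be its limit. The degree of $\zeta_N$ is at most some fixed $n$. Applying (F2) to $(\zeta_N^*\zeta_N)^l$ gives
\[
\limsup_N\|\zeta_N\|^{2l}\le C(2nl+1)^{3/2}\|\zeta\|^{2l}.
\]
Letting $l\to\infty$ yields $\limsup\|\zeta_N\|\le\|\zeta\|$. The inequality $\liminf\|\zeta_N\|\ge\|\zeta\|$ follows from the convergence of moments, because the limiting trace is faithful.
\end{proof}

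\section{Proof of Theorem \ref{T2}}\label{S4}

In this section $|q|<1$, $\Lambda^{-1}\le M/N\le\Lambda$, and $N$ is large. Constants $C$ depend only on $q,s,m,\Lambda$. Fix numbers $|q|^{1/2}<r<r'<\rho<1$. For $t\in\{r,1\}$, $\zeta\in\cA$, and a $V\times V$ matrix $F$ over $\cA$, put
\[
|\zeta|_t^2=\sum_kt^{2k}\|P_k\zeta\|_2^2,\qquad |F|_t^2=\frac1N\sum_{x,y}|F_{xy}|_t^2,\qquad\|F\|_2=|F|_1 .
\]
The transpose $(F^\TT)_{xy}=F_{yx}$ preserves these norms. The maps $P_k$ and $\Gamma$ act on matrices entry by entry. Put
\[
\sE F=\sum_{\eps}N_\eps^{-1}\tr(1_\eps F),\qquad \varphi(F)=\tau(\sE F).
\]
On $V_0\times V_0$ matrices, $\varphi$ and $\|\cdot\|_2$ agree with the earlier definitions.

We shall expand polynomials in a basis adapted to the exact functional $\varphi$. The elements of this basis are exponentially small in the norm $|\cdot|_r$. The polynomials in Theorem \ref{T2} involve only a subspace of polynomial dimension in each degree, so this decay gives bounds that are uniform in the degree.

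\subsection{Auxiliary operator estimates}
Let $L_a$ be obtained from $Y_a$ by replacing each $X(e)$ with $c(e)$. It acts on $\CC^V\otimes\cF$, and on matrices over $\cA$ column by column. We have
\begin{equation}\label{YL}
Y_a=L_a+\vartheta_aL_{\bar a}^*,\qquad\vartheta_a=(N_{o(\bar a)}/N_{o(a)})^{1/2}.
\end{equation}
The first lemma is a real rectangular version of \cite[Theorem 5]{Shl}.

\begin{lemma}\label{LL}
The block operator $[L_a^*L_b-\delta_{ab}1_{o(\bar a)}]_{a,b}$ has norm at most $C/N$. In particular the row $[L_a]_a$ has norm at most $1+C/N$, and $\|Y_a\|\le C$.
\end{lemma}

\begin{proof}
The blocks with $o(a)\ne o(b)$ vanish. Consider those with $o(a)=o(b)=\eps$. By (F1), their quadratic form at a vector $(\zeta_{jy})$ equals
\[
\frac q{N_\eps}\sum_{j,j',x,y,y'}\big\langle c^*(e^{j'}_{xy'})\zeta_{jy},\,c^*(e^j_{xy})\zeta_{j'y'}\big\rangle .
\]
By the Cauchy--Schwarz inequality and (F3), the sum has modulus at most $(1-|q|)^{-1}\sum\|\zeta_{jy}\|_2^2$.
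\end{proof}

Let $g$ be a permutation of $V$ that preserves $V_0$, and let $\kappa_x=\pm1$ for $x\in V$. These data act on $\CC^V$ by $\delta_x\mapsto\kappa_x\delta_{gx}$, and on $H$ by $e^j_{xy}\mapsto\kappa_x\kappa_ye^j_{gx,gy}$. Hence they act on $\cF$ and on $\cA$. Call a matrix $F$ \emph{invariant} if every such action sends $F_{xy}$ to $\kappa_x\kappa_yF_{gx,gy}$. Equivalently, $F$ commutes with the action on $\CC^V\otimes\cF$. The invariant matrices form an algebra that contains $\cP$. It is stable under transposition, under each $P_k$, and under $F\mapsto(\sE F)I$.

\begin{lemma}\label{Linv}
Let $F$ be invariant, let $G$ be any matrix over $\cA$, and let $t\in\{r,1\}$. Then
\begin{equation}\label{haag}
|(P_kF)G|_t\le C(k+1)^{3/2}t^{-k}\|P_kF\|_2\,|G|_t ,
\end{equation}
\begin{equation}\label{mult}
|\Gamma(F)G|_t\le C|F|_r\,|G|_t .
\end{equation}
\end{lemma}

\begin{proof}
We use the decomposition behind the inequalities of Bo\.zejko \cite{Boz} and Nou \cite{Nou}. For $\zeta\in\cF_k$ and $0\le i\le k$, let $A_i(\zeta):\cF_i\to\cF_{k-i}$ be the compression of the operator $\zeta$. By (F1),
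\[
\zeta=\sum_{i=0}^k\mathsf m_{k-i}(A_i(\zeta)\otimes1)\mathsf m_i^* .
\]
Since $\langle\zeta'',\zeta\zeta'\rangle=\langle\mathsf m_{k-i}(\zeta''\otimes\zeta'^*),\zeta\rangle$ for $\zeta'\in\cF_i$ and $\zeta''\in\cF_{k-i}$, (F2) bounds the Hilbert--Schmidt norm of $A_i(\zeta)$ by $C\|\zeta\|_2$.

Assume $F=P_kF$. The compression $A_i=[A_i(F_{xy})]$ of $F$ then has squared Hilbert--Schmidt norm at most $CN\|F\|_2^2$. The top eigenspace of $A_i^*A_i$ in $\CC^V\otimes\cF_i$ is stable under the group action. It contains a joint eigenvector of the sign changes, with character $\prod_{x\in B}\kappa_x$ for some $B\subset V$. Looking at basis tensors shows that $\#B$ is odd and at most $2i+1$.

If $2i+1<\min(M,N)$, then some $B\cap V_\eps$ is a nonempty proper subset of $V_\eps$. So $B$ has at least $\min(M,N)$ distinct images under permutations, and each image gives a different character in the eigenspace. In every case the eigenspace has dimension at least $\min(M,N)/(2i+1)$. Hence $\|A_i\|^2\le C(k+1)\|F\|_2^2$.

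The $i$-th term of the decomposition shifts the degree by $k-2i\ge-k$. Summing over $i$ gives \eqref{haag}. Inequality \eqref{mult} follows because $\|P_kF\|_2\le r^{-k}|F|_r$ and $|q|<r^2$.
\end{proof}

Define the derivations $\partial_a:\cP\to\cP\otimes\cP$ by $\partial_aY_\alpha=\sum_{\alpha=\beta a\gamma}Y_\beta\otimes Y_\gamma$. We write $\partial_aF=\sum_{\partial_aF}F'\otimes F''$. Put $\Delta_a=(\varphi\otimes1)\partial_a$ and
\begin{equation}\label{defR}
R_aF=\sum_{\partial_aF}\Gamma\big(\sE F'-\varphi(F')\big)F''+\frac1{\sqrt{MN}}\sum_{\partial_{\bar a}F}\Gamma(1_{o(a)}F')^\TT F'' .
\end{equation}

\begin{lemma}\label{Lder}
For $B,F\in\cP$ and $t\in\{r,1\}$,
\begin{equation}\label{LDR}
L_a^*F=\Delta_aF+R_aF,
\end{equation}
\begin{equation}\label{poinc}
|S(B^\TT F)|_t\le C\sum_a\Big|\sum_{\partial_aB}\Gamma(B')^\TT(B''F^\TT)^\TT+\sum_{\partial_aF}\Gamma(B^\TT F')^\TT(F'')^\TT\Big|_t .
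\end{equation}
\end{lemma}

We mostly use \eqref{poinc} with $B=I$, when the first inner sum is empty.

\begin{proof}
Right multiplication by $X(e')$ is the sum of a right creation and a right annihilation operator. Commuting $c^*(e)$ with these gives $c^*(e)(\zeta X(e'))=(c^*(e)\zeta)X(e')+\langle e,e'\rangle\Gamma\zeta$. By induction,
\begin{equation}\label{ann}
c^*(e)\big(X(e_1)\cdots X(e_n)\big)=\sum_i\langle e,e_i\rangle\,\Gamma\big(X(e_1)\cdots X(e_{i-1})\big)X(e_{i+1})\cdots X(e_n).
\end{equation}

Let $a=(j,\eps)$, and apply \eqref{ann} to $(L_a^*F)_{yz}=N_\eps^{-1/2}\sum_{x\in V_\eps}c^*(e^j_{xy})F_{xz}$. An occurrence of $Y_a$ in $F$ contributes $N_\eps^{-1}\sum_x\Gamma(F'_{xx})F''_{yz}$. An occurrence of $Y_{\bar a}$ contributes $(MN)^{-1/2}\sum_x\Gamma(F'_{xy})F''_{xz}$. This proves \eqref{LDR}.

Let $D_a$ be the matrix inside the norm on the right of \eqref{poinc}. Applying \eqref{ann} to $\tr(B^\TT F)=\sum_{z,z'}B_{zz'}F_{zz'}$ gives
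\[
c^*(e^j_{xy})\tr(B^\TT F)=N^{-1/2}(D_{(j,0)})_{xy}+M^{-1/2}(D_{(j,1)})_{yx}\qquad(x\in V_0,\ y\in V_1).
\]
By (F3), applied in each degree, $\omega|\zeta-\tau(\zeta)|_t^2\le\sum_e|c^*(e)\zeta|_t^2$. This proves \eqref{poinc}.
\end{proof}

\subsection{Auxiliary algebraic results}
We use the free Appell polynomials of Anshelevich \cite{Ans}, formed with respect to $\varphi$. Put $U_{1_\eps}=1_\eps$ and
\begin{equation}\label{appell}
U_{a\alpha}=Y_aU_\alpha-\sum_{\alpha=\beta\gamma}\varphi(Y_aU_\beta)\,U_\gamma ,
\end{equation}
where $\beta$ or $\gamma$ may have length zero. Write $U(\xi)=\sum\xi_\alpha U_\alpha$. Each $U_\alpha$ equals $Y_\alpha$ plus shorter paths with the same endpoints, so the $U_\alpha$ form a basis of $\cP$. Applying $\varphi$ and $\partial_b$ to \eqref{appell} gives, by induction,
\[
\varphi(U_\alpha)=0\quad(|\alpha|\ge1),\qquad\partial_bU_\alpha=\sum_{\alpha=\beta b\gamma}U_\beta\otimes U_\gamma .
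\]
Hence $\Delta_aU(\xi)=U(\ell_a^*\xi)$. Put $\Delta_\beta=\Delta_{b_n}\cdots\Delta_{b_1}$ for $\beta=b_1\cdots b_n$, and $\Delta_{1_\eps}F=1_\eps F$. For $F=U(\xi)$ we get
\begin{equation}\label{coef}
\xi_\beta=\varphi(\Delta_\beta F),\qquad\partial_aF=\sum_\beta U_\beta\otimes\Delta_a\Delta_\beta F .
\end{equation}

Since $\varphi$ vanishes on the range of $L_a$, formulas \eqref{YL} and \eqref{LDR} give
\begin{equation}\label{cum}
\varphi(Y_aU_\beta)=\vartheta_a\big(1_{\beta=\bar a}+\varphi(R_{\bar a}U_\beta)\big).
\end{equation}
Insert \eqref{YL}, \eqref{LDR} and \eqref{cum} into \eqref{appell}. The two terms $\vartheta_a\Delta_{\bar a}U_\alpha$ cancel. So for $F=U(\xi)$ with $\xi_0=0$,
\begin{equation}\label{rec}
F=\sum_aL_a\Delta_aF+\sum_a\vartheta_a\Big(R_{\bar a}\Delta_aF-\sum_\beta\varphi(R_{\bar a}U_\beta)\,\Delta_\beta\Delta_aF\Big).
\end{equation}

\begin{lemma}\label{Lfixed}
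Fix a path $\alpha$, and let $N\to\infty$ with $M/N\to\la$. Then the coefficients of $U_\alpha$ in the basis $(Y_\beta)$ converge, $\widehat U_\alpha\to\alpha$, and $\|U_\alpha-P_{|\alpha|}U_\alpha\|_2\to0$.
\end{lemma}

\begin{proof}
For fixed $\beta$, Lemma \ref{LL}, \eqref{mult} and \eqref{poinc} show that $\|S(Y_\beta)\|_2$ is bounded. Then \eqref{defR} and \eqref{mult} give $\|R_aY_\beta\|_2=O(1/N)$.

Now use induction on the length. By \eqref{appell} and \eqref{cum}, the coefficients of $U_{a\alpha}-Y_aU_\alpha+\theta_aU(\ell_{\bar a}^*\alpha)$ tend to zero. This gives the first claim. It also gives the second, since $\mathsf y_a\alpha-\theta_a\ell_{\bar a}^*\alpha=a\alpha$. By \eqref{rec} we have $\|U_{a\alpha}-L_aU_\alpha\|_2\to0$, which gives the third.
\end{proof}

Fix $d\ge1$. Let $\cE_n\subset\cK$ be the span of the vectors
\[
\sum_{|\alpha|=n,\ o(\alpha)=\eps}\psi(z_{a_1}\cdots z_{a_n})\,\alpha ,
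\]
where $\eps\in\{0,1\}$, the $z_a$ are complex $d\times d$ matrices, and $\psi$ is a linear functional. Let $\cE$ be the algebraic sum of the $\cE_n$. These spaces do not depend on $N$.

The entries of $z_{a_1}\cdots z_{a_n}$ are polynomials of degree $n$ in $2sd^2$ commuting variables. Counting monomials gives
\begin{equation}\label{dim}
\dim\cE_n\le2d^2(n+1)^{2h},\qquad h=sd^2 .
\end{equation}
Consider the maps $\beta\gamma\mapsto\beta\otimes\gamma$ and, for a fixed arrow $a$, $\beta a\gamma\mapsto\beta\otimes\gamma$, where $|\beta|=i$ and $|\gamma|=j$. We call them \emph{cuts}. They are contractions. Expanding the matrix product shows that they send $\cE_{i+j}$ and $\cE_{i+j+1}$, respectively, into $\cE_i\otimes\cE_j$. By the Schmidt decomposition and \eqref{dim}, the cut of a unit vector has the form
\begin{equation}\label{schmidt}
\sum_\nu\sigma_\nu\,\xi'_\nu\otimes\xi''_\nu,\qquad\sum_\nu|\sigma_\nu|\le C(1+\min(i,j))^h,
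\end{equation}
with unit vectors $\xi'_\nu\in\cE_i$ and $\xi''_\nu\in\cE_j$.

In particular, each $\Delta_\beta$ preserves $U(\cE)$. Also
\begin{equation}\label{Jbound}
\|J^j\xi\|\le C(j+1)^h\|\xi\|\qquad(\xi\in\cE_{k+2j}).
\end{equation}
To see this, cut off the first $j$ arrows and use \eqref{schmidt}. On a product vector, $J^j$ is a contraction times a product of $\theta$'s, and this product is $1$ or $\la^{\pm1/2}$.

\begin{lemma}\label{Lcomplex}
There is $d=d(s,m)$ such that every product in Theorem \ref{T2} with polynomial $f_i$ belongs to $U(\cE)$.
\end{lemma}

\begin{proof}
Regard $Q_i(\mW)$ as an element $Q_i\in\cP$ of degree at most $2m$. Let $G_i=\sum_{n\ge0}t_i^nQ_i^n$, a formal series in commuting variables $t=(t_1,\dots,t_m)$. Then $\partial_aG_i=t_i\sum G_iQ_i'\otimes Q_i''G_i$.

Let $\mathbf g$ be the column with entries $Y_\beta G_iG_{i+1}\cdots G_m$, where $1\le i\le m$, $|\beta|<2m$, and $\beta$ ends at $0$. Let $d$ be the number of entries, and let the first one be $G_1\cdots G_m$. By the Leibniz rule, $\Delta_a\mathbf g=z_a(t)\mathbf g$ for some $d\times d$ matrices $z_a(t)$ of scalar formal series. By \eqref{coef}, the coefficient of $U_\alpha$ in $G_1\cdots G_m$, for $|\alpha|\ge1$, is the first coordinate of $z_{a_1}(t)\cdots z_{a_n}(t)\varphi(\mathbf g)$.

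To find the coefficient of a given monomial in $t$, we may truncate all the series to polynomials. The resulting vector lies in $\cE_n$ for every $t\in\CC^m$, so its coefficients do too. Thus $Q_1^{n_1}\cdots Q_m^{n_m}\in U(\cE)$.
\end{proof}

We keep this value of $d$ from now on.

\subsection{The upper bound}
Put $v_n=\rho^n(n+1)^{-h-2}$. Splitting the sum at $i=n/2$ shows that
\begin{equation}\label{conv}
\sum_{i+j=n}(1+\min(i,j))^hv_iv_j\le Cv_n .
\end{equation}
Also $v_n\le Cv_{n+1}$ and $(r')^n\le Cv_n$.

\begin{lemma}\label{Ldecay}
For large $N$, all $n\ge0$, and all unit vectors $\xi\in\cE_n$,
\[
|U(\xi)|_r\le Cv_n,\qquad|S(U(\xi))|_r\le Cv_n,\qquad|R_aU(\xi)|_r\le Cv_n/N .
\]
\end{lemma}

\begin{proof}
Let $u_n$ be the supremum of $|U(\xi)|_r$ over unit vectors $\xi\in\cE_n$. Suppose that $u_i\le Av_i$ for all $i\le n$, where $A\ge1$ will be chosen below. The constants $C$ in this proof do not depend on $A$ or $n$.

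Let $\xi\in\cE_i$ be a unit vector with $i\le n$. By \eqref{poinc} with $B=I$, together with \eqref{schmidt}, \eqref{mult} and \eqref{conv},
\begin{equation}\label{step1}
|S(U(\xi))|_r\le CA^2v_i .
\end{equation}
Note that $\sE F-\varphi(F)=\sum_\eps N_\eps^{-1}S(1_\eps F)$. Using \eqref{step1} in \eqref{defR}, the same three estimates give
\begin{equation}\label{step2}
|R_aU(\xi)|_r\le CA^3v_i/N .
\end{equation}

Now apply \eqref{rec} to a unit vector in $\cE_{i+1}$. Each $L_a$ raises the degree by one. So by Lemma \ref{LL} the first sum has norm at most $r(1+C/N)u_i\le r'u_i$. For the second sum use \eqref{step2}, \eqref{schmidt}, \eqref{conv} and $|\varphi(G)|\le C|G|_r$. We obtain
\[
u_{i+1}\le r'u_i+CA^4v_{i+1}/N\qquad(i\le n).
\]
Since $u_0\le C$, iterating and using \eqref{conv} gives $u_{n+1}\le C_1(1+A^4/N)v_{n+1}$. We may assume $C_1\ge\max(1,u_0)$. With $A=2C_1$ and $N\ge A^4$, the induction closes. The other two bounds are \eqref{step1} and \eqref{step2}.
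\end{proof}

Write $\|\Delta F\|^2=\sum_a\|\Delta_aF\|_2^2$.

\begin{lemma}\label{Lshift}
For large $N$ and all $F\in U(\cE)$,
\[
\|\Delta F\|\le(1+C/N)\|F\|_2,\qquad\|R_aF\|_2\le\frac CN\|\Delta F\|,\qquad\|S(F)\|_2\le C\|\Delta F\| .
\]
Moreover, $\|S(Y_\beta^\TT F)\|_2\le C_\beta\|F\|_2$ for each fixed path $\beta$.
\end{lemma}

\begin{proof}
We use induction on the degree of $F$. Assume that $\|\Delta G\|\le\rho^{-1}\|G\|_2$ for all $G\in U(\cE)$ of lower degree. Let $(\xi_{n\nu})_\nu$ be an orthonormal basis of $\cE_n$. By \eqref{coef} and the property of cuts,
\[
\partial_aF=\sum_{n,\nu}U(\xi_{n\nu})\otimes F_{n\nu},\qquad
\sum_\nu\|F_{n\nu}\|_2^2=\sum_{|\beta|=n}\|\Delta_a\Delta_\beta F\|_2^2\le\rho^{-2n}\|\Delta F\|^2,
\]
with $F_{n\nu}\in U(\cE)$. By the Cauchy--Schwarz inequality and \eqref{dim},
\begin{equation}\label{sum}
v_n\sum_\nu\|F_{n\nu}\|_2\le C(n+1)^{-2}\|\Delta F\| .
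\end{equation}
Insert this expansion into \eqref{defR} and \eqref{poinc}, and use \eqref{mult} with $t=1$ and Lemma \ref{Ldecay}. This gives the second and third inequalities.

By \eqref{LDR} and Lemma \ref{LL}, it follows that $\|\Delta F\|\le(1+C/N)\|F\|_2+(C/N)\|\Delta F\|$. This gives the first inequality, with a constant that does not depend on the degree. For large $N$ the factor is at most $\rho^{-1}$, so the induction closes.

For the last claim, take $B=Y_\beta$ in \eqref{poinc}. The first inner sum has at most $|\beta|$ terms, each bounded by $C_\beta\|F\|_2$. In the second, $|Y_\beta^\TT U(\xi_{n\nu})|_r\le C_\beta v_n$ by \eqref{haag}, so \eqref{sum} applies again.
\end{proof}

For polynomial $f_i$, the upper bound in \eqref{main} follows by applying Lemmas \ref{Lcomplex} and \ref{Lshift} to $F-\varphi(F)1_0$.

\subsection{The lower bound}
Suppose that the lower bound fails for polynomial $f_i$. Then along some sequence with $N\to\infty$ and $M/N\to\la\in[\Lambda^{-1},\Lambda]$, there are $F=U(\xi^N)$ with
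\[
\|F\|_2=1,\qquad\|S(F)\|_2\to0 .
\]
Here $\xi^N\in\cE$ is a combination of closed paths of positive length with origin $0$. By \eqref{coef} and Lemma \ref{Lshift}, $\|\xi^N_n\|\le(1+C/N)^n\le\rho^{-n}$. Passing to a subsequence, we may assume that $\xi_n^N\to\xi_n\in\cE_n$ for each $n$, with $\|\xi_n\|\le1$.

\medskip\noindent\emph{Claim 1. All $\xi_n$ vanish.}

Fix an even $k\ge2$. By Lemma \ref{Ldecay}, $\|P_kS(U(\xi^N_n))\|_2\le Cr^{-k}v_n\rho^{-n}$, which is summable in $n$. Apply Lemmas \ref{Lfixed}, \ref{Lchaos} and \ref{Lmom} to the finite partial sums. We get
\[
\|(T\xi)_k\|_q=\lim_N\|P_kS(F)\|_2=0,
\]
where the series \eqref{defT} converges by \eqref{Jbound}. For $k\ge4$, Remark \ref{Rdef} gives
\[
\xi_k=-\sum_{j\ge1}q^{jk}J^j\xi_{k+2j}.
\]
By \eqref{Jbound}, this implies $\|\xi_k\|\le\frac12\sup_{n>k}\|\xi_n\|$ for all large $k$. The sequence is bounded, so $\xi_k=0$ for all large $k$. Descending induction gives $\xi_k=0$ for all $k\ge4$. Then $\|\xi_2\|_q=0$, and Remark \ref{Rdef} gives $\xi_2=0$.

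\medskip\noindent\emph{Claim 2. The centered trace of the second sum in \eqref{rec} tends to zero in $L^2$.}

Fix $a$ with $o(a)=0$, and put $G=\Delta_aF$. There are three kinds of terms.

First consider $\sum_\beta\varphi(R_{\bar a}U_\beta)\Delta_\beta G$. Expand it in the bases $\xi_{n\nu}$, as for \eqref{sum}. By Lemmas \ref{Ldecay} and \ref{Lshift}, both its norm and the norm of its centered trace are at most $C\|G\|_2/N$.

Next, the first sum in \eqref{defR} for $R_{\bar a}G$ has trace
\[
\sum_{|\beta|\ge1}\Gamma(\sE U_\beta)\big(S(\Delta_{\bar a}\Delta_\beta G)+N\xi^N_{a\beta\bar a}\big).
\]
By the same two lemmas and \eqref{mult}, its norm is at most $C/N+C\sum_nv_n\|\xi_n^N\|$. This tends to zero by Claim 1 and dominated convergence.

Finally, the second sum in \eqref{defR} for $R_{\bar a}G$ has centered trace
\[
\frac1{\sqrt{MN}}\sum_{\beta:\ o(\beta)=1}S\big(\Gamma(U_\beta)^\TT\Delta_a\Delta_\beta G\big).
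\]
Every matrix $K$ satisfies $\|S(K)\|_2\le CN\|K\|_2$. So by \eqref{sum}, the terms with $|\beta|=n$ contribute at most $C(n+1)^{-2}$, and it is enough to treat one fixed $\beta$. By Lemma \ref{Lfixed} and \eqref{haag}, replacing $\Gamma(U_\beta)$ with $q^{|\beta|}U_\beta$ causes an error that tends to zero. Now $U_\beta$ is a combination of finitely many $Y_\gamma$ with bounded coefficients. By the last claim of Lemma \ref{Lshift}, what remains is $O(1/N)$. This proves Claim 2.

\medskip
Since $\|S(F)\|_2\to0$, Claim 2 shows that
\[
\tr\sum_aL_a\Delta_aF=N^{-1/2}\sum_{j}\sum_{x\in V_0,\,y\in V_1}c(e^j_{xy})(\Delta_{(j,0)}F)_{yx}
\]
tends to zero in $L^2$. The row $[c(e)]_e$ is a bijection from $H\otimes\cF_k$ onto $\cF_{k+1}$. By (F3) its singular values are at least $\omega^{1/2}$. Hence the displayed vector has squared norm at least $\omega\|\Delta F\|^2$, and so $\|\Delta F\|\to0$.

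On the other hand, \eqref{rec} gives $1=\|F\|_2\le C\|\Delta F\|$, by Lemmas \ref{LL} and \ref{Lshift} and the first estimate in Claim 2. This is a contradiction.

Thus \eqref{main} holds for polynomial $f_i$. For fixed $N$, a bounded Borel function $f_i$ is an almost everywhere limit, for the spectral law of $Q_i(\mW)$, of polynomials that are uniformly bounded on its spectrum. The products then converge in $\|\cdot\|_2$, and $S$ is continuous for this norm. This proves Theorem \ref{T2}. \qed

\section{Proof of Theorem \ref{T3}}\label{S5}

\subsection{Auxiliary bound for the spectral law}
\begin{lemma}\label{Ldens}
Let $|q|<1$, and let $I$ be a bounded neighborhood as in {\rm(b)}. For large $N$, the spectral law $\mu_N$ of $\mW_1$ satisfies $\mu_N\le\delta_0+Cx^{-1/2}1_I(x)\,dx$.
\end{lemma}

\begin{proof}
Let $a=(1,0)$, $b=\bar a$ and $\vartheta=\sqrt{M/N}$, so that $\mW_1=\vartheta Y_aY_b=Y_aY_a^*$. By \eqref{YL} and Lemma \ref{LL}, $\|Y_a\|\le1+\sqrt\la+o(1)$. For the same reason, one of the rectangular matrices $Y_a$, $Y_a^*$ is bounded below by $|1-\sqrt\la|-o(1)$. So $\mu_N$ is supported in $\{0\}\cup I$ for large $N$.

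By Lemma \ref{Lshift}, $\Delta_b\Delta_a$ extends from polynomials in $\mW_1$ to an operator on $L^2(\mu_N)$ of norm at most $C$. Put $G=(z-\mW_1)^{-1}$ and $g=\varphi(G)$. For large $|z|$, the power series of $G$ gives
\[
\Delta_aG=\vartheta g\,Y_bG,\qquad
\Delta_b(Y_bG)=\big(1+\vartheta\varphi(Y_bGY_a)\big)G=\big(1+\vartheta^{-2}(zg-1)\big)G .
\]
The last step uses that $\tau\circ\tr$ is a trace. Thus $\Delta_b\Delta_aG=\vartheta^{-1}zg\tilde g\,G$, where $\tilde g=g+(\vartheta^2-1)/z$. By analyticity this holds for all nonreal $z$. An eigenvalue is bounded by the norm, so $|g\tilde g|\le C/|z|$.

The function $\tilde g$ is the Cauchy transform of $\mu_N+(\vartheta^2-1)\delta_0$. This measure is positive, being $\vartheta^2$ times the spectral law of $Y_a^*Y_a$. Let $\nu$ be the smaller of this measure and $\mu_N$. Its Cauchy transform satisfies $|\operatorname{Im}g_\nu(z)|^2\le|g\tilde g|\le C/|z|$. By Stieltjes inversion, $\nu$ has no atom at $0$ and $\nu\le Cx^{-1/2}dx$. Finally, $\mu_N\le\delta_0+\nu$.
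\end{proof}

\subsection{Proofs of Theorem \ref{T3} and Corollary \ref{C1}}
\begin{proof}[Proof of Theorem \ref{T3}]
We pass from polynomials to $f$ by means of the variance bound, as is done for classical matrices in \cite{Shch}. Let $\mu_N$ be the spectral law of $Q(\mW)$. By Lemma \ref{LL}, the $L_a$ satisfy the relations of the $\ell_a$ up to $O(1/N)$, and $L_a^*$ annihilates the identity matrix. So the $\mu_N$ have a common compact support and converge to the spectral law of $Q(w)$ in the vector $1_0$. This law is $\mu$, and $f\mapsto\widehat{f(Q)}$ is an isometry from $L^2(\mu)$ into $\cK$.

For a polynomial $p$, Lemmas \ref{Lcomplex} and \ref{Lfixed} give $\widehat{p(Q)}\in\cE$. For $\xi\in\cE$, Remark \ref{Rdef} and \eqref{Jbound} give
\[
\|(T\xi)_k\|_q\le C\sum_{j\ge0}q^{2j}(j+1)^h\|\xi_{k+2j}\| .
\]
By Young's inequality, $f\mapsto T\widehat{f(Q)}$ is therefore a bounded map from $L^2(\mu)$ to $\cH$, given by \eqref{defT}.

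There are real polynomials $p_i$ with $p_i\to f$ in $L^2(\mu)$ and
\[
\lim_{i\to\infty}\limsup_{N\to\infty}\|f-p_i\|_{L^2(\mu_N)}=0 .
\]
In case (a), any sequence converging in $L^2(\mu)$ will do, since $\int(f-p_i)^2d\mu_N\to\int(f-p_i)^2d\mu$. In case (b), approximate $f$ in $L^2$ of the dominating measure in Lemma \ref{Ldens}.

By Theorem \ref{T2}, $\lim_i\limsup_N\|S((f-p_i)(Q(\mW)))\|_2=0$. Self-adjoint elements of $L^2$ satisfy $|\tau(e^{it\zeta})-\tau(e^{it\zeta'})|\le|t|\,\|\zeta-\zeta'\|_2$. Theorem \ref{T1} for the $p_i(Q)$ now gives the convergence of characteristic functions and of variances.

Let $f\in C^2$. By Jackson's theorem there are polynomials $p_n$ of degree at most $n$ with $|f-p_n|\le Cn^{-2}$ on an interval containing all the spectra. By (F2) and Theorem \ref{T2}, $\|S((p_{2n}-p_n)(Q(\mW)))\|\le Cn^{-1/2}$. Summing over $n,2n,4n,\dots$ gives $\|S((f-p_n)(Q(\mW)))\|\le Cn^{-1/2}$, uniformly in large $N$. The limiting variables also converge in norm as $n\to\infty$. So the last assertion follows from Theorem \ref{T1}.
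\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $\alpha_n^\eps$ be the path of color $1$, length $2n$ and origin $\eps$. In the basis $(\alpha_n^0)$, the operator $w_1$ is the Jacobi matrix with diagonal $\la,1+\la,1+\la,\dots$ and off-diagonal entries $\sqrt\la$. This is the Jacobi matrix of the Marchenko--Pastur law, so $f(w_1)1_0=\sum f_n\alpha_n^0$.

We have $J\alpha_n^0=\la^{-1/2}\alpha_{n-1}^1$ and $J\alpha_n^1=\la^{1/2}\alpha_{n-1}^0$. So the component of $Tf(w_1)1_0$ in $\cH_{2k}$ is $f_k^+\alpha_k^0+f_k^-\alpha_k^1$. The $i$-th terms of \eqref{form} preserve the origin exactly when $i$ is even. This gives the formula for $\sigma_k^2$.
\end{proof}

\subsection{Concluding examples}
The first two examples account for the computer calculations at the end of \cite{Bryc}.

\begin{example}
For $f(x)=x$ we have $f_1=\sqrt\la$. So the limit is $q^4$-Gaussian with variance $(1+q)\la$.

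For $f(x)=x^2-cx$ we have $f_2=\la$ and $f_1=\sqrt\la(1+2\la-c)$. Hence
\[
\sigma_1^2=\la(1+q)(1+q^2+2\la-c)^2,\qquad\sigma_2^2=\la^2(1+q^2+q^4+q^6).
\]
For $c=1+q^2+2\la$ the limit is $q^{16}$-Gaussian. These two laws were suggested in \cite{Bryc} on the basis of six and four moments, respectively.

The pattern stops at degree two. If $0<|q|<1$ and $f$ has degree $n\ge3$, then $f_n^+\ne0$ and $f_{n-1}^-\neq0$. By Remark \ref{Rdef}, both $\sigma_n$ and $\sigma_{n-1}$ are nonzero.
\end{example}

\begin{example}
Let $Q=x_1x_2$, $a=(1,0)$ and $b=(2,0)$. Then $T\widehat Q=\eta_2+\eta_4$, with $\eta_2=\la^{3/2}(a\bar a+b\bar b)$ and $\eta_4=\la\,a\bar ab\bar b$. The numbers $c_k=\langle\bar\eta_k,\eta_k\rangle_q$ are $c_2=2\la^3(1+q)$ and $c_4=\la^2(q^4+q^6)$. By \eqref{graded}, the second moment of $S(\mW_1\mW_2)$ tends to $c_2+c_4$, and the fourth tends to
\[
(2+q^4)c_2^2+2(2+q^8)c_2c_4+(2+q^{16})c_4^2 .
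\]
Both values agree with those reported in \cite{Bryc}.
\end{example}

\begin{example}\label{Esharp}
Let $q=\pm1$, and let $f$ be the orthonormal Marchenko--Pastur polynomial of even degree $n$. Then $\sigma_n^2=A_n^+=2n$, while $f$ has variance $1$. So Theorem \ref{T2} fails at both endpoints.

Now let $|q|<1$ and $sq^4\ge1$. With $a=(1,0)$, choose a polynomial $Q$ such that
\[
\widehat Q=\sum_{j=2,4,\dots,2n}s^{-j/2}\sum_{|\beta|=j,\ o(\beta)=0}\beta a\bar a\bar\beta .
\]
Then $\|\widehat Q\|^2=n$. But $(T\widehat Q)_2=\sum_j(sq^4)^{j/2}a\bar a$ has squared norm at least $(1+q)n^2$. So the constant in \eqref{main} cannot be independent of $m$.
\end{example}

\begin{remark}
For merely continuous $f$ we have proved convergence in distribution and of the variance, but not of the higher moments. These would follow from an operator norm bound $\|S(f(Q(\mW)))\|\le C\sup|f|$, which we leave open.
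\end{remark}

\end{document}
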